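# The Approximability of Connected Maximum Cut and Connected Submodular Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an O(√log n)-approximation for maximizing an arbitrary non-negative submodular function over the connected vertex sets of an n-vertex graph. The exponent 1/2 is optimal, already for weighted Connected Maximum Cut. For unweighted Connected Maximum Cut, we show that the best possible ratio is Θ(log log n / log log log n). Both lower bounds assume that NP has no quasi-polynomial-time algorithms. Assuming only P ≠ NP, even the unweighted problem has no constant-factor approximation.

## 1. Introduction

Let G = (V,E) be a simple undirected graph with n vertices. A set S ⊆ V is *connected* if G[S] is connected.

In **Connected Submodular Maximization (CSM)** we have value-oracle access to a non-negative submodular function f, not necessarily monotone. We seek a connected S maximizing f(S). There are two prominent special cases.

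- **Connected Maximum Cut (CMC):** f(S) is the number, or the total weight, of the edges leaving S.
- **Weighted Max Leaf Tree (MLT):** find a subtree, not necessarily spanning, whose leaves have maximum weight. Apart from trees with at most two vertices, this is the case f(S) = w(N(S) ∖ S).

**Previous work.** We write all approximation ratios as numbers at least 1.

Hajiaghayi, Kortsarz, MacDavid, Purohit and Sarpatwar [1] posed CSM and noted that no non-trivial approximation was known. As a first step, they gave ratios O(log n) for unweighted CMC and O(log² n) for weighted CMC. Gandhi et al. [2] obtained O(log n) for weighted CMC and for MLT. Schieber and Vahidi [3] obtained O(log log n) for unweighted CMC.

Lee, Nagarajan and Shen [4] studied the case where f is a cut function unrelated to G. They left open whether it has any non-trivial approximation on general graphs.

We know of no earlier super-constant hardness for any of these problems. The hardness in [5] concerns cuts with *both* sides connected. The problem called CSM in [6], with monotone f and a size budget, is also different.

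**Results.** Our algorithms are randomized and run in polynomial time. Their guarantees hold in expectation. Let QP = DTIME(2^{polylog n}).

**Theorem 1.** CSM has an O(√log n)-approximation.

**Theorem 2.** Unweighted CMC has an O(log log n / log log log n)-approximation.

**Theorem 3.** For every ε > 0, neither weighted CMC nor MLT has a polynomial-time (log n)^{1/2−ε}-approximation, unless NP ⊆ QP.

**Theorem 4.** Unweighted CMC is NP-hard to approximate within any constant. For some c > 0, it has no polynomial-time (c · log log n / log log log n)-approximation, unless NP ⊆ QP.

The lower bounds also hold for randomized algorithms, under the corresponding bounded-error assumptions.

| Problem | Best previous ratio | New ratio | New hardness |
|---|---|---|---|
| CSM | open [1,4] | O(√log n) | (log n)^{1/2−ε} |
| Weighted CMC, MLT | O(log n) [2] | O(√log n) | (log n)^{1/2−ε} |
| Unweighted CMC | O(log log n) [3] | O(log log n / log log log n) | Ω(log log n / log log log n) |

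**Where the square root comes from.** Suppose the vertices we want to delete lie in D levels, and each has two parents in levels nearer a root. Delete each with probability p. A vertex is then cut off from the root with probability at most Dp², so we can afford p ≈ D^{−1/2}.

The only obstacles to such a structure are cut vertices and vertices lying in series. Section 4 optimizes around these obstacles at a constant loss. Section 3 shows that, in their absence, a constant fraction of the weight can be arranged in O(log n) levels. Section 6 shows that the loss of √D is essentially unavoidable.

## 2. Notation and standard facts

In Sections 3–5, graphs are connected and have a root r. We write T⁺ = T ∪ {r}. A set X not containing r *separates* a vertex v ∉ X if every r–v path meets X. A walk *avoids* F if none of its **inner** vertices lies in F.

**Fact A** (Lovász [7]). If g is submodular and Z is a random set, then

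E g(Z) ≥ ∫₀¹ g({v : Pr[v ∈ Z] ≥ θ}) dθ.

In particular, suppose g ≥ 0, Pr[v ∈ Z] ≥ a for v ∈ X, and Pr[v ∈ Z] ≤ b for v ∉ X. Then E g(Z) ≥ (a−b) g(X).

**Fact B** (Nagamochi–Ibaraki [8]). Every graph Γ on t+1 vertices has a spanning subgraph Γ′ with at most 3t edges such that Γ−X and Γ′−X have the same components whenever X is a set of at most two vertices. It can be found in polynomial time. We call it a *certificate* of Γ.

**Fact C** (st-numbering [9]). Let st be an edge of a 2-connected graph. In polynomial time one can order the vertices so that s is first, t is last, and every other vertex has both an earlier and a later neighbor.

## 3. A theorem on heavy leaf sets

A set L ⊆ V ∖ {r} is a *leaf set* if every u ∈ L is joined to r by a walk avoiding L.

A set W ⊆ V ∖ {r} is *admissible* if:

- **(A1)** no vertex of W separates another vertex of W;
- **(A2)** there are no a,b,c,d ∈ W such that {a,c} separates b and {b,d} separates c.

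Subsets of admissible sets are admissible.

**Theorem 5.** Given an admissible set W and weights w ≥ 0, one can sample in polynomial time a leaf set L ⊆ W with E w(L) = Ω(w(W)/√log n).

### 3.1 Rounds

An *admissible graph* is a connected graph in which the set of all non-root vertices is admissible.

Let T be a set of non-root vertices of a graph H. The *torso* H⟨T⟩ is the graph on T⁺ in which two vertices are adjacent if H has a path between them avoiding T⁺.

A graph H′ on T⁺ is *faithful* to H if, for every X ⊆ T with |X| ≤ 2, vertices of T⁺ ∖ X that are connected in H−X are also connected in H′−X. The torso is faithful, and so is any certificate of a faithful graph. If T is admissible in H, every faithful H′ is an admissible graph.

**Definition.** Let H be an admissible graph on W⁺, and let T ⊆ W. A *round* for (H,T) consists of a set U ⊆ W ∖ T, a map φ: U → T⁺, and a faithful graph H′ on T⁺. For all U′ ⊆ U and T′ ⊆ T with φ(U′) ∩ T′ = ∅, we require:

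- **(R1)** the ends of every edge of H′ are joined in H by a walk avoiding U′ ∪ T′;
- **(R2)** every u ∈ U′ is joined to φ(u) in H by a walk avoiding U′ ∪ T′.

Informally, u may be deleted safely as long as φ(u) is kept.

A *sequence of D rounds* for an admissible set W in G is specified by sets

W = T₀ ⊇ W₁ ⊇ T₁ ⊇ … ⊇ W_D ⊇ T_D.

It starts from H′₀ = G⟨W⟩. At step j, it forms H_j = H′_{j−1}⟨W_j⟩ and takes a round (U_j, φ_j, H′_j) for (H_j,T_j).

**Lemma 6.** Given a sequence of D rounds and weights w ≥ 0, one can sample a leaf set L ⊆ W of G with E w(L) ≥ Σ_j w(U_j)/(6√D).

*Proof.* The sets U_j are disjoint. On their union, join u ∈ U_j to φ_j(u) whenever the latter also belongs to the union. Each vertex has at most one edge to a later round, so this graph is a forest. Two-color it and let F be the heavier color class. Put F_j = F ∩ U_j and F_{>j} = ⋃_{i>j} F_i.

We have F ∩ T_j = F_{>j} and F ∩ W_j = F_j ∪ F_{>j}. By the coloring, (R1) and (R2) apply in round j with U′ = F_j and T′ = F_{>j}.

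*Every edge of H_j and of H′_j is realized in G by a walk avoiding F.* This holds for H′₀. It passes from H′_{j−1} to H_j because T_{j−1} ∖ W_j contains no vertex of F. It passes from H_j to H′_j by (R1).

Let u ∈ F_j. By (R2), u reaches φ_j(u) ∉ F by a walk in G avoiding F. By (A1), the component of φ_j(u) in H′_j − F_{>j} either contains r or has two distinct neighbors in F_{>j}. Thus u has F-avoiding walks in G either to r or to two distinct *parents* x,y ∈ F_{>j}.

Sample each vertex of F independently with probability p = (2D)^{−1/2}. Define the event B_u ("u is blocked") to be empty in the first case. In the second case, define

B_u = (x is sampled or B_x) and (y is sampled or B_y).

The event B_u depends only on rounds later than that of u. Name the parents so that the round of x is no later than that of y. The coin of x is then independent of B_x, B_y and the coin of y jointly. Conditioning on that coin gives

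Pr[B_u] ≤ p(p + Pr[B_y]) + (1−p) Pr[B_x] ≤ p² + max(Pr[B_x], Pr[B_y]).

Hence Pr[B_u] ≤ Dp² = 1/2.

By induction, an unblocked vertex reaches r by a walk avoiding all sampled vertices. The sampled, unblocked vertices therefore form a leaf set. Its expected weight is at least p·w(F)/2, which gives the bound. ∎

### 3.2 Constructing rounds

**Lemma 7.** For every admissible graph H on W⁺ and every T ⊆ W, one can find in polynomial time a round with |U| ≥ |W|/110 − 11|T|.

*Proof.* Let N = |W|, t = |T| and J = H − T⁺. Let Φ consist of a spanning tree of each component of J. As in [10], apply single edge exchanges as long as they increase the number of leaves. Then:

(∗) If all vertices within Φ-distance 2 of v have Φ-degree 2, then every edge of J at v belongs to Φ.

Indeed, suppose vy is another edge of J. Let v,a,b be the first three vertices of the Φ-path from v to y, and replace ab by vy. If b = y, we gain the leaf a and lose none. Otherwise we gain a and b and lose at most y. Both cases contradict local optimality.

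Let Γ be a certificate of H⟨T⟩. For each edge zz′ of Γ that is not an edge of H, fix a path z,x,…,x′,z′ in H whose portion x,…,x′ is a path of Φ. *Mark* x and x′. At most 6t vertices are marked.

Let ℓ be the number of vertices of Φ-degree at most 1.

**Case 1: ℓ ≥ N/50.** In each tree of Φ with at least two vertices, choose an *anchor* that has a neighbor in T⁺. Let U consist of the vertices of Φ-degree at most 1 that are neither marked nor anchors. Then

|U| ≥ ℓ/2 − 6t ≥ N/100 − 6t.

Let φ(u) be a neighbor in T⁺ of the anchor of u's tree, or of u itself if u is isolated in Φ. Put H′ = Γ. The fixed paths give (R1). The Φ-paths to the anchors give (R2).

**Case 2: ℓ < N/50.** Let Z be the set of vertices of J that are marked or have Φ-degree different from 2. Then |Z| ≤ 2ℓ + 6t, and Φ−Z consists of at most |Z| paths.

Drop two vertices from each end of each path. Cut the remainder into disjoint *windows* of 17 consecutive vertices. At most 20 vertices per path are unused, so the number of windows is at least

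(N − t − 21|Z|)/17 ≥ N/110 − 8t.

Consider a window v₁,…,v₁₇. By (∗), each v_i has exactly two neighbors in J. If two consecutive window vertices had no neighbor in T⁺, they and their outer neighbors would violate (A2). So for i = 1,…,6 we can choose x_i ∈ {v_{3i−2}, v_{3i−1}} with a neighbor z_i ∈ T⁺. There are two kinds of window.

- *Repeating:* z_i = z_j for some i < j. Its *pivot* is u = v_{3i}, and φ(u) = z_i.
- *Distinct:* all six z_i differ. Its pivot is u = v₉, and φ(u) = z₁. It *offers* the pairs z₁z₄, z₂z₅ and z₃z₆.

Let Π be the graph on T⁺ formed by all offered pairs, and let Π′ be a certificate of Π. For each edge of Π′, *reserve* one window that offers it. Let U be the set of pivots of unreserved windows. Then |U| ≥ N/110 − 11t.

Obtain H⁻ from H by deleting the pivots of unreserved distinct windows, and all edges between T⁺ and pivots of repeating windows. Put H′ = H⁻⟨T⟩.

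*Faithfulness.* Fix X ⊆ T with |X| ≤ 2, and consider an unreserved distinct window. One of its three offered pairs misses X. The ends of that pair are connected in Π′−X. They are therefore connected in H⁻−X, through reserved windows. So the two halves of the window remain connected in H⁻−X.

The fixed path of an edge of Γ enters and leaves J at marked vertices, which lie outside all windows. In between, it uses only edges of Φ, and we have just shown how to bypass each deleted pivot. Thus the ends of every edge of Γ−X are connected in H⁻−X. Since Γ is faithful, so is H′.

*(R1).* An edge of H′ is realized by a path in H⁻ avoiding T⁺. Suppose this path meets u ∈ U′. Then u is the pivot of a repeating window, and the path passes through both Φ-neighbors of u. Bypass u by going along the window to x_i, then through z_i to x_j, and back along the window. This is allowed because z_i = φ(u) ∉ T′ and the window has no other vertex of U.

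*(R2).* Follow the window from u to the chosen neighbor of φ(u). ∎

*Proof of Theorem 5.* Sort the weights as w₁ ≥ w₂ ≥ …, and put K = 2500. For i = ⌊log_K |W|⌋,…,1,0, apply Lemma 7 to the torso of the current graph on the K^i heaviest vertices. Take T to be the K^{i−1} heaviest vertices, or T = ∅ when i = 0.

This round has |U| ≥ K^i/220, and so w(U) ≥ K^i w_{K^i}/220. On the other hand, w(W) ≤ Σ_i K^{i+1} w_{K^i}. Thus O(log n) rounds capture a constant fraction of w(W). Apply Lemma 6. ∎

For Theorem 2 we also need a round that loses very few vertices.

**Lemma 8.** Let H be an admissible graph on W⁺, and let T ⊆ W. Suppose every vertex of W ∖ T has at least three neighbors in T. Then one can find a round with |W ∖ U| ≤ 7|T| in which H′ contains all edges of H[T⁺].

*Proof.* Let Γ₀ join two vertices of T⁺ whenever H has a path between them with at most two inner vertices, all outside T⁺.

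Fix X ⊆ T with |X| ≤ 2. Map each vertex of W ∖ T to a neighbor in T ∖ X, and each vertex of T⁺ ∖ X to itself. Every edge of H−X maps to an edge or a single vertex of Γ₀−X. Hence Γ₀ is faithful.

Let H′ be the union of H[T⁺] and a certificate of Γ₀. Fix a short path as above for each certificate edge. These paths have at most 6|T| inner vertices in total. Let U consist of all other vertices of W ∖ T, and let φ(u) be any neighbor of u in T. Both (R1) and (R2) are immediate. ∎

## 4. Connected submodular maximization

We try every vertex as the root r and restrict G to the component of r. We may therefore assume that an optimal solution contains r. Let OPT be its value. Put g(X) = f(V ∖ X), which is non-negative and submodular.

### 4.1 Atoms

A *block* is a maximal 2-connected subgraph or a bridge. Its *top* is its vertex closest to r. Every vertex other than r is a non-top vertex of exactly one block. For x ≠ r, let ↓x consist of x and all vertices that x separates.

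In each block, with top s, choose a neighbor t of s and an st-numbering. For a bridge, the numbering is s,t. A *track* is an increasing s–t path in the block. Every increasing path extends to a track.

Two non-top vertices of a block are in the same *class* if they lie on exactly the same tracks. For u ≤ v in one class, let I(u,v) be the set of vertices on increasing u–v paths. We call it an *interval* with *ends* u and v. The corresponding *atom* of this class is

A(u,v) = ⋃_{x ∈ I(u,v)} ↓x.

There are O(n²) atoms, and they can be listed in polynomial time. Intervals are analogous to the single-entry single-exit regions of [11]. The use of st-numberings for leaf problems appears in [12].

An interval I = I(u,v) has two basic properties.

**(I1)** *If x ∈ I ∖ {u,v}, then all neighbors of x in the block lie in I.*

For a neighbor y > x, extend an increasing path u,…,x,y to a track. This track contains v, at or after y, so y ∈ I. The case y < x is symmetric.

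**(I2)** *A track meeting I contains u and v, and meets I exactly in its u–v subpath.*

Since s ∉ I, (I1) forces the track through one end, and hence through both. The rest follows from the definition of I.

A *packing* is a family of pairwise disjoint atoms from distinct classes.

**Lemma 9.**

(a) Each atom is connected, omits r, and has at most two vertices with neighbors outside it.

(b) Atoms from different classes are nested or disjoint.

(c) If S is connected and contains r, then V ∖ S is the union of a packing.

(d) Contract each atom of a packing to a vertex, obtaining a simple graph Ĝ. The set W of contracted vertices is admissible in Ĝ. Moreover, no single vertex of W separates any vertex of Ĝ.

*Proof.* (a) By (I1), only the ends can have neighbors outside the atom. The other claims are clear.

(b) First take atoms from different blocks. If one block hangs below a non-top vertex x of the other, its atoms lie in ↓x. Each atom of the other block contains ↓x or is disjoint from it. If neither block hangs below the other in this way, their atoms are disjoint.

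Within one block, the sets ↓x for non-top x are disjoint, so it suffices to compare intervals. Let I and I′ be intersecting intervals from different classes. If I contains no end of I′, then I ⊆ I′, by (I1) and the connectivity of I. The same holds with their roles exchanged. If each contains an end of the other, (I2) shows that their ends lie on the same tracks. This is impossible because their classes differ.

(c) For each class meeting V ∖ S, let u and v be its first and last vertices outside S. By (I1), every path from r into A(u,v) meets u or v. So A(u,v) is disjoint from S. These atoms cover V ∖ S, and by (b) the maximal ones form a packing.

(d) Fix a vertex y ≠ r. Let β₁,…,β_k be the blocks on the way from r to y. Let y_i be the top of β_{i+1} for i < k, and let y_k = y. An atom that omits y omits every y_i. It can meet β_i only if its interval lies in β_i, and then it meets β_i in that interval.

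Choose any track P_i of β_i through y_i. It gives two routes from y_i to the top s: down the track, or up the track and across the edge ts. By (I2), an interval that omits y_i meets at most one of these routes. Consequently:

- One atom cannot separate y.
- If the union of two atoms separates y, then for some i both of their intervals lie in β_i and meet P_i.

The first statement proves (A1) and the last claim of (d).

For (A2), suppose A,B,C,D are atoms of the packing such that A ∪ C separates B and B ∪ D separates C. Apply the second statement with y an end of B's interval. It shows that C's block lies on the way from r to B's block. The converse holds by symmetry, so the blocks coincide and i = k.

Since P_k was arbitrary, every track through B's class meets C's interval. By (I2), it passes through C's class. By symmetry the two classes lie on the same tracks, contradicting the definition of a packing. ∎

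### 4.2 Finding a good packing

The next algorithm adapts the random greedy method of [13].

**Lemma 10.** One can sample a packing whose union X satisfies E g(X) ≥ OPT/10.

*Proof.* Start with X₀ = ∅ and all classes unused. At step i = 0,…,n−1, solve the following linear program, with a variable y_A ≥ 0 for each atom of an unused class:

maximize Σ_A y_A (g(X_i ∪ A) − g(X_i))

subject to Σ_{A∋v} y_A ≤ 1 for each vertex v, and Σ_{A in σ} y_A ≤ 1 for each class σ.

Note that Σ_A y_A ≤ n. Choose at most one atom, taking A with probability y_A/(4n). Add it to X_i to form X_{i+1}, and declare its class used. Over the whole process, each vertex is added with probability at most 1/4, and each class is used with probability at most 1/4.

By Lemma 9(c), the complement X* of an optimal solution is the union of a packing O. Let O_i consist of the atoms of O whose classes are unused before step i. Put Z_i = X_i ∪ ⋃O_i.

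Each vertex of X* lies in Z_i with probability at least 3/4. Every other vertex does so with probability at most 1/4. By Fact A, E g(Z_i) ≥ OPT/2.

The indicator of O_i is feasible for the linear program. Its atoms are disjoint, so by submodularity its value is at least g(Z_i) − g(X_i). Therefore

E g(X_{i+1}) − E g(X_i) ≥ (OPT/2 − E g(X_i))/(4n).

It follows that E g(X_n) ≥ (1 − e^{−1/4}) OPT/2 ≥ OPT/10. By Lemma 9(b), the maximal chosen atoms form a packing with union X_n. ∎

### 4.3 From a packing to a connected set

Fix a packing, and let Ĝ and W be as in Lemma 9(d). For L ⊆ W, write ⋃L for the union of the corresponding atoms.

**Lemma 11.** Given a leaf set L ⊆ W of Ĝ, one can sample a connected set S of G with E f(S) ≥ g(⋃L)/4.

*Proof.* Delete each vertex of L independently with probability 1/2. Let S be the component of r, with the contractions undone.

Every undeleted vertex of L is in this component, because L is a leaf set. By Lemma 9(d), every component of Ĝ−L contains r or has two neighbors in L.

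Thus each vertex of ⋃L lies outside S with probability 1/2, and every other vertex does so with probability at most 1/4. Apply Fact A to V ∖ S. ∎

*Proof of Theorem 1.* Let A₁,…,A_k be the packing from Lemma 10, with union X. Define

w_i = g(A₁ ∪ … ∪ A_i) − g(A₁ ∪ … ∪ A_{i−1}).

These weights sum to g(X) − g(∅). By submodularity, g(⋃L) ≥ g(∅) + w(L) for every L ⊆ W.

Apply Theorem 5 in Ĝ to the vertices of positive weight. For some ρ = Ω(1/√log n) with ρ ≤ 1, we obtain a leaf set L with

E g(⋃L) ≥ g(∅) + ρ(g(X) − g(∅)) ≥ ρ g(X).

Lemmas 10 and 11 now give expected value at least ρ·OPT/40. ∎

## 5. Unweighted cuts: proof of Theorem 2

Now f = g is the unweighted cut function. We may assume n is large. Put Λ = log log n.

Take the packing of Lemma 10, with union X, and form Ĝ and W. Let Y = V ∖ (X ∪ {r}). For u ∈ W, let a(u) be its number of neighbors in Y. Discard from W the vertices with a(u) = 0. Since G is simple, Lemma 9(a) gives

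2a(W) + deg(r) ≥ g(X).

The solution {r} has value deg(r). It therefore suffices to find a connected cut of expected size Ω(a(W) log Λ/Λ). By Lemma 11, it also suffices to find a leaf set L with a(L) this large, because g(⋃L) ≥ a(L).

Put

κ = 1024, R = ⌈√Λ⌉, θ(x) = max(κ⁴, x^{1/R}), H = Ĝ⟨W⟩.

Divide the vertices u ∈ W into three types:

- u is *small* if a(u) < κ⁸;
- u is *rich* if it is not small and has at least θ(a(u)) neighbors u′ ∈ W in H with a(u′) ≥ a(u);
- u is *poor* otherwise.

One type carries at least a third of a(W). We treat each possibility.

**Small vertices.** Apply Lemma 7 with T = ∅ to the torso on the small vertices, and then Lemma 6 with D = 1. Their weights lie in [1,κ⁸), so we obtain a leaf set of expected weight Ω(a(W)).

**Poor vertices.** Let α₀ = κ⁸ and α_{j+1} = α_j^{R/2}. Only O(Λ/log Λ) of the ranges [α_j, α_{j+1}) meet [1,n]. Choose j so that the set A of poor vertices with weight in this range has a(A) = Ω(a(W) log Λ/Λ). For u ∈ A we have θ(a(u)) ≤ √α_j.

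The neighbors in A of any y ∈ Y form a clique in H. The lightest of them is poor, so y has at most √α_j + 1 ≤ 2√α_j neighbors in A.

Start with S = A. While Ĝ[S] is disconnected, add a path that is shortest among all paths joining different components. By minimality, only its first and last inner vertices can have a neighbor in the current S. The final connected set therefore contains at most 2|A| vertices of Y that have neighbors in A.

Since a(A) ≥ α_j|A|, the cut of S has size at least

a(A) − 4|A|√α_j ≥ a(A)/2.

Undoing the contractions preserves connectivity and does not decrease the cut.

**Rich vertices.** Let b₀ = 1, d_j = θ(b_j) and b_{j+1} = b_j d_j^{1/4}. Then b_{j+1} ≥ κb_j and b_{j+1} ≥ b_j^{1+1/(4R)}. So only O(RΛ) of these thresholds are at most n.

Let V_j = {u ∈ W : a(u) ≥ b_j}. Summing a geometric series for each vertex gives

Σ_j b_j|V_j| ≤ 2a(W).  (1)

Let Q_j be the set of rich vertices in V_j ∖ V_{j+1}. Choose a parity for which the sets Q_j with j of that parity have total weight at least a(W)/6. We perform one round for each such j, in increasing order. Before round j, the current graph will contain H[V_j].

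Every vertex of Q_j has at least d_j neighbors in H[V_j]. Sample each vertex of V_j independently with probability d_j^{−1/2}. By Chebyshev's inequality, a vertex of Q_j has fewer than three sampled neighbors in H with probability at most 4/√d_j. Let P_j consist of these exceptional vertices and all sampled vertices. Then E|P_j| ≤ 5|V_j|/√d_j.

Put T_j = V_{j+2} ∪ P_j. Apply Lemma 8 to the torso of the current graph on Q_j ∪ T_j, with T = T_j. The new graph contains H[V_{j+2}], as required. The expected weight of Q_j ∖ U_j is at most

7b_{j+1}(|V_{j+2}| + 5|V_j|/√d_j) ≤ (7/κ)(b_{j+2}|V_{j+2}| + 5b_j|V_j|).

By (1), these losses sum to at most 84a(W)/κ < a(W)/12. Thus O(RΛ) rounds capture expected weight at least a(W)/12. Lemma 6 gives a leaf set of expected weight Ω(a(W)/Λ^{3/4}), which is more than we need. ∎

## 6. Hardness

A *test* Q consists of N vertices and a multiset of M ≥ 1 nonempty hyperedges, each of size at most 4. For L ⊆ V(Q), let μ(L) = |L|/N, and let η(L) be the fraction of hyperedges contained in L. The test is *(δ,Δ)-sound* if

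μ(L) ≤ δ + Δ·η(L) for all L.

By averaging, a disjoint union of copies of a (δ,Δ)-sound test is (δ,Δ)-sound. Throughout, ν is the size of a 3SAT formula.

### 6.1 Towers

The *tower* of height D over Q is built on the complete M-ary tree with levels 1,…,D.

- Each node at level j is a *cell*. It is a complete bipartite graph between a copy of V(Q) and M^{D−j} new vertices called *hubs*. Its edges are *main edges*.
- One hub of each cell is its *port*.
- The children of a cell are indexed by the hyperedges of Q. The port of child e is joined by *link edges* to the vertices of e in the parent cell.

All levels have the same number of main edges and the same number of hubs. Given a vertex set S, call a cell *active* if it meets S.

**Lemma 12.**

(a) Let L be a proper subset of V(Q). Call a cell *live* if no hyperedge on the tree path to it is contained in L. The vertices of the live cells, excluding the copies of L, form a connected set containing the top port. Live cells contain at least a 1 − Dη(L) fraction of the main edges and of the hubs.

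(b) Let Q be (δ,Δ)-sound, and let S be connected. Consider the main edges that lie in active cells and whose non-hub end is outside S. They form at most a δ + Δ/D fraction of all main edges.

*Proof.* (a) Each live cell remains connected. Its port has a retained neighbor in its parent, if it has a parent. The fractions follow from a union bound.

(b) For an active cell γ, let L_γ be its set of non-hub vertices outside S. If e ⊆ L_γ, the connectivity of S implies that no cell in the subtree of child e is active.

Choose independent uniform hyperedges e₁,…,e_D. They determine a path of cells γ₁,…,γ_D from the top. The D events "γ_j is active and e_j ⊆ L_{γ_j}" are mutually exclusive. Hence

E Σ_{j: γ_j active} η(L_{γ_j}) ≤ 1.

Soundness gives E Σ_{j: γ_j active} μ(L_{γ_j}) ≤ δD + Δ. The fraction in question is this expectation divided by D. ∎

### 6.2 The weighted problems

We use the following theorem of Samorodnitsky and Trevisan [14]. For every fixed k, 3SAT has a non-adaptive PCP verifier with these properties:

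- It uses O(log ν) random bits and reads k² + 2k proof bits.
- It has at most 2^{2k} accepting views for each random string.
- Its completeness is at least 1/2, and its soundness is at most 2^{1−k²}.

**Lemma 13.** Fix ε > 0, and let D be sufficiently large. In time ν^{O(log D)} one can either decide a formula or produce a test with the following properties.

- If the formula is satisfiable, some L has μ(L) ≥ D^{−ε} and η(L) = 0.
- Otherwise, the test is (D^{ε−1/2}, D^{ε+1/2})-sound.

*Proof.* Fix k ≥ 2 with (2k+1)/(k²−2) < ε. Repeat the verifier independently t = ⌈log₂D/(k²−2)⌉ times. The new verifier has R = ν^{O(t)} random strings and makes q = O(log D) queries.

As in [15], take one vertex for each pair consisting of a random string and an accepting view. Then N ≤ 2^{2kt}R. Two vertices *conflict* if they give some proof position different values. If N < 2^{−t}R, or if there are no conflicts, we can decide the formula directly. Assume otherwise.

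Let n_i be the number of vertices whose view includes position i, and ignore positions with n_i = 0. Then Σ n_i ≤ qN. For each i, include every pair conflicting at i as a hyperedge with multiplicity ⌈N/n_i⌉. Thus

M ≤ Σ_i (2N/n_i)(n_i²/4) ≤ qN².

If the formula is satisfiable, the views consistent with a good proof form a conflict-free set. Its measure is at least 2^{−(2k+1)t} ≥ D^{−ε}.

Suppose the formula is unsatisfiable, and fix L. Let a_i and b_i count the vertices of L that give position i the values 0 and 1. Counting the hyperedges inside L gives

Σ_i a_i b_i/n_i ≤ η(L)M/N ≤ qNη(L).

Removing the smaller side at each position leaves a conflict-free set. By soundness, its size is at most 2^{(1−k²)t}R ≤ N/D. By Cauchy–Schwarz,

|L| ≤ N/D + Σ_i √(a_i b_i) ≤ N/D + qN√η(L).

Finally, √η ≤ (D^{−1/2} + D^{1/2}η)/2, and q ≤ D^ε for large D. ∎

*Proof of Theorem 3.* Build the tower of height D over this test. Merge the hubs of each cell into a single hub. Give each resulting main edge its multiplicity as its weight, and give links weight zero. We measure values as fractions of the total weight.

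In the satisfiable case, Lemma 12(a) gives a connected cut of value at least D^{−ε}.

In the unsatisfiable case, let S be connected. The proof of Lemma 12(b) applies unchanged. So the cut edges whose hub is in S have value at most 2D^{ε−1/2}.

If a cell is active but its hub is outside S, then S lies entirely in the subtree of that cell. There is at most one such cell, and it carries at most 1/D of the weight. The cut therefore has value at most 3D^{ε−1/2}.

For MLT, give each non-hub vertex the weight of its main edge, and give hubs weight zero. The satisfiable case is the same. In the unsatisfiable case, Lemma 12(b) bounds the contribution of active cells to w(N(S) ∖ S). The active cells form a subtree, and the only inactive cell that can contribute is the parent of its top. So the same bound holds.

The gap is D^{1/2−2ε}/3, and log n = O(D log D log ν). Choose D = ⌈(log ν)^{1/ε}⌉. The reduction then takes quasi-polynomial time, and log n ≤ D^{1+2ε} for large ν. Since ε is arbitrary, the theorem follows. ∎

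### 6.3 The unweighted problem

For a bound that is tight up to a constant, we need a set of constant measure in the satisfiable case. We use a noisy four-query long-code test in the style of Håstad [16] and Holmerin [17].

The starting point is Label Cover [18,19,20]. There is a constant c₀ > 0 with the following property. For every ℓ, a formula can be transformed in time ν^{O(ℓ)} into a biregular bipartite graph on 𝒰 ∪ 𝒱, with a map π_{vu}: [K] → [K′] on each edge, where K′ ≤ K ≤ 7^ℓ. A labeling *satisfies* uv if π_{vu} maps the label of v to that of u. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a 2^{−c₀ℓ} fraction.

**Lemma 14.** For every integer λ ≥ 2, one can produce in time ν^{O(log λ)}·2^{poly(λ)} a test with the following properties.

- If the formula is satisfiable, some L has μ(L) = 1/2 and η(L) ≤ 1/(2λ⁵).
- Otherwise, the test is (2/λ, λ³)-sound.

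*Proof.* Put ζ = 1/(4λ⁵). Choose ℓ = O(log λ) so that the Label Cover soundness s is at most 4ζ²/λ⁴.

The vertex set is 𝒱 × {0,1}^K. Generate a hyperedge as follows.

1. Choose a uniform u ∈ 𝒰 and independent uniform neighbors v,v′. Let π,π′ be their maps.
2. Choose uniform x,x′ ∈ {0,1}^K and z ∈ {0,1}^{K′}.
3. Choose ξ,ξ′ ∈ {0,1}^K whose bits are independently 1 with probability ζ.
4. Working modulo 2, put y = x + z∘π + ξ and y′ = x′ + z∘π′ + **1** + ξ′.
5. Output {(v,x), (v,y), (v′,x′), (v′,y′)}.

Since 1/ζ is an integer, we can enumerate equally likely outcomes to obtain a multiset of the stated size.

Given a labeling that satisfies all edges, let L = {(v,x) : x_{label(v)} = 1}. The four relevant bits of a hyperedge have odd sum unless one of two noise bits is 1. So η(L) ≤ 2ζ.

Now suppose the formula is unsatisfiable, and fix L. Let c_v(α), for α ⊆ [K], be the Fourier coefficients of the indicator of {x : (v,x) ∈ L}. Let π_⊕(α) be the set of labels with an odd number of preimages in α. Fourier expansion gives

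η(L) = E_{u,v,v′} Σ_{α,β : π_⊕(α) = π′_⊕(β)} c_v(α)² c_{v′}(β)² (−1)^{|β|} (1−2ζ)^{|α|+|β|}.

By biregularity and Jensen's inequality, the term α = β = ∅ contributes at least μ(L)⁴.

In a negative term, |β| is odd. Then π′_⊕(β) is nonempty, so π(α) meets π′(β). We have (1−2ζ)^k ≤ 1/(2ζk) for k ≥ 1. Hence the negative terms have total magnitude at most

(1/(4ζ²)) · E Σ_{α,β : π(α) ∩ π′(β) ≠ ∅} c_v(α)² c_{v′}(β)²/(|α||β|).  (2)

Label each v by choosing a nonempty α with probability c_v(α)² and then a uniform element of α. With the remaining probability, use any label. Label each u by choosing a random neighbor v′, drawing a label for v′ afresh in the same way, and projecting it.

The expected fraction of satisfied edges is at least the expectation in (2). That expectation is therefore at most s. We conclude that

η(L) ≥ μ(L)⁴ − λ^{−4}.

If μ(L) ≥ 2/λ, this implies η(L) ≥ μ(L)/λ³, as required. ∎

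In an unweighted tower, one can obtain a large cut by omitting hubs. To prevent this, we hang further towers from the hubs.

*Proof of Theorem 4.* Let Q be the test of Lemma 14. Put D = λ⁴ and d₁ = 4DNM.

For i = 1,…,λ, let 𝒯_i be the tower of height D over the disjoint union of d_i/N copies of Q. Each of its hubs has exactly d_i main edges. Define d_{i+1} to be the total number of main edges of 𝒯_i:

d_{i+1} = D·d_i·(d_i M/N)^{D−1} ≤ d_i^{2D}.

This is again a multiple of N.

Construct G by starting with one copy of 𝒯_λ. For i = λ,…,2, hang a new copy of 𝒯_{i−1} from every hub of every copy of 𝒯_i. The new copy is attached by one link from that hub to its top port.

The copies of 𝒯_i form *layer i*. A hub has as many main edges as the tower hanging from it. So every layer has the same number m = d_{λ+1} of main edges. The graph G is simple and unweighted.

**Satisfiable case.** Use the set L of Lemma 14 in every copy of Q. Apply Lemma 12(a) in the top tower, and recursively in each tower hanging from a hub of a selected live cell. The resulting set is connected.

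In every layer, the selected cells contain at least a 1 − λDη(L) ≥ 1/2 fraction of the main edges. Half of these edges are cut. Hence OPT ≥ λm/4.

**Unsatisfiable case.** Let S be connected. Its cut has three kinds of edges.

1. *Links.* Each cell has at most four links leading up from its port, and at least d₁ ≥ 4λ main edges. So G has at most m links in total.

2. *Main edges whose hub is in S.* Towers are joined by bridges, so S meets each tower in a connected or empty set. By Lemma 12(b), there are at most (2/λ + λ³/D)·λm = 3m such edges.

3. *Main edges whose hub h is outside S.* Here h has a neighbor in S within its own cell. Hence S contains nothing hanging below h, and no such hub lies below another. If h is in layer i > 1, exactly d_i main edges of layer 1 lie below it. Charge the main edges of h to those edges. If i = 1, charge them to themselves. No edge is charged twice, so there are at most m edges of this kind.

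Thus OPT ≤ 5m, and the gap is λ/20.

**Size.** We have n ≤ 2λm and log m ≤ (2λ⁴)^λ log d₁. Also, log d₁ = O(log λ · log ν) + poly(λ).

For constant λ, the reduction takes polynomial time. This proves NP-hardness for every constant ratio.

Now take λ = ⌊log log ν / log log log ν⌋. Then

log log n = O(λ log λ + log log ν) = O(log log ν).

The reduction takes quasi-polynomial time, and its gap is λ/20 = Ω(log log n / log log log n). ∎
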